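\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, mathrsfs}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand\CA{{\mathscr A}}
\newcommand\CT{{\mathscr T}}
\newcommand\CX{{\mathscr X}}
\newcommand\BBF{{\mathbb F}}
\newcommand\BBK{{\mathbb K}}
\newcommand\BBL{{\mathbb L}}
\newcommand\BBP{{\mathbb P}}
\newcommand\PG{\operatorname{PG}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Res{\operatorname{Res}}
\newcommand\dvg{\operatorname{div}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{question}[equation]{Question}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[A Gap in the Spectrum of Minimal Blocking Sets]
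{A Gap in the Spectrum of Minimal Blocking Sets in Planes of Prime Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. In 1994, Blokhuis proved that a nontrivial blocking set in $\PG(2,p)$ has at least $3(p+1)/2$ points. G\'acs showed that among blocking sets of R\'edei type, the sizes just above this bound are not attained by minimal examples.

We prove that there is such a gap for arbitrary blocking sets: for an absolute constant $c>0$, no minimal blocking set has $3(p+1)/2+e$ points with $0<e\le c\sqrt p$. For blocking sets with few bisecants, we obtain a gap of length linear in $p$. The proof regards the dual of a blocking set as a free arrangement and compares its simple restrictions with its Ziegler restrictions.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Blocking sets are among the basic objects of finite geometry. The problem of deciding which sizes a minimal one can have is known as the spectrum problem, see the survey \cite{sgw}. Let us first fix the terminology. Throughout, $p$ is an odd prime.

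\begin{defn}
\label{def:blocking}
A \emph{blocking set} in $\PG(2,p)$ is a set of points which meets every line. It is \emph{nontrivial} if it contains no line, and \emph{minimal} if no proper subset is a blocking set. A \emph{projective triangle} is a set projectively equivalent to
\[
\{(0:1:-s^2),\ (-s^2:0:1),\ (1:-s^2:0) \mid s\in\BBF_p\}.
\]
\end{defn}

A projective triangle is a minimal blocking set with $3(p+1)/2$ points. Confirming a conjecture of Di~Paola, Blokhuis showed that no nontrivial blocking set is smaller.

\begin{theorem}[{\cite{blokhuis}}]
\label{thm:blokhuis}
A nontrivial blocking set in $\PG(2,p)$ has at least $3(p+1)/2$ points.
\end{theorem}

For $p<41$, Blokhuis, Brouwer and Wilbrink \cite{bbw} determined all examples of this size. Besides the projective triangle there is one for $p=7$ and one for $p=13$.

Much more is known for blocking sets of \emph{R\'edei type}, i.e.\ those of size $p+m$ with $m$ collinear points. Lov\'asz and Schrijver \cite{ls} proved that such a set attains the bound only if it is a projective triangle. G\'acs \cite{gacs} proved that no minimal one has $(p+5)/2\le m\le 2(p-1)/3$. Both arguments depend on the distinguished line, which turns the problem into one about the directions determined by a function on $\BBF_p$. So one is led to ask whether the gap is present without it.

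\begin{question}
\label{qu:gap}
Let $e\ge1$. Is it true that for all large $p$ there is no minimal blocking set of size $3(p+1)/2+e$ in $\PG(2,p)$?
\end{question}

As far as we know, this has been open even for $e=1$. Our main result gives a positive answer for every $e$, and it allows $e$ to grow like $\sqrt p$.

\begin{theorem}
\label{thm:main}
There are constants $c>0$ and $p_0$ such that, for $p\ge p_0$, every nontrivial blocking set in $\PG(2,p)$ with at most $3(p+1)/2+c\sqrt p$ points contains a projective triangle.
\end{theorem}

Decreasing $c$ so that $c\sqrt{p_0}<1$, we get a statement about all odd primes.

\begin{corollary}
\label{cor:gap}
There is a constant $c>0$ such that no minimal blocking set $B$ in any plane $\PG(2,p)$ satisfies
\[
\frac{3(p+1)}2<|B|\le\frac{3(p+1)}2+c\sqrt p.
\]
\end{corollary}

In view of \cite{gacs}, one expects the true length of the gap to be linear in $p$. We do not prove this in general. Our second theorem does so under a hypothesis on the \emph{bisecants} of $B$, the lines meeting $B$ in exactly two points. A projective triangle has only $3(p-1)/2$ of these. For blocking sets of R\'edei type, the influence of bisecants on the structure was studied by Csajb\'ok \cite{csajbok}.

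\begin{theorem}
\label{thm:bisecants}
There are constants $\varepsilon>0$ and $p_0$ such that, for $p\ge p_0$, every nontrivial minimal blocking set in $\PG(2,p)$ with at most $(3/2+\varepsilon)p$ points and at most $\varepsilon p^2$ bisecants is a projective triangle.
\end{theorem}

Our Lemma \ref{lem:restriction} has a parallel in work of Hoge and R\"ohrle \cite[\S 3]{hr}. Under a condition on the exponents of a free arrangement $\CA$ and of a restriction $\CA^H$, they show that the derivation modules of $\CA^H$ and of Ziegler's multiarrangement $(\CA^H,\kappa)$ have bases which differ only by a polynomial factor in front of the Euler derivation. Their main examples include the monomial reflection arrangements, and the dual of a projective triangle is the reflection arrangement of $G(\frac{p-1}2,1,3)$ over $\BBF_p$.

The dual of any blocking set is free, by a result of Yoshinaga \cite{yoshinaga}. We show that for a minimal blocking set of size $3(p+1)/2+e$, the conclusion of \cite{hr} holds on all lines at once, away from a single curve of degree $2e$. This curve controls the first-order neighbourhood of each line. In particular, the points joined to a given point of $B$ by a bisecant lie, with at most $2e$ exceptions, on an irreducible curve of degree at most $2e+1$.

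Here is the plan. Section \ref{sec:prelim} translates the problem into the language of free arrangements and collects three lemmas on plane curves. Section \ref{sec:ziegler} contains the comparison of the two restrictions and the construction of the curves just mentioned, see Lemma \ref{lem:restriction} and Proposition \ref{prop:normal}. In Section \ref{sec:proofs} we first prove Theorem \ref{thm:bisecants}. We then show in Proposition \ref{prop:double} that there are always few bisecants when $e$ is small compared with $\sqrt p$, which gives Theorem \ref{thm:main}.

\section{Background and Preliminaries}
\label{sec:prelim}

\subsection{Blocking Sets and Covers}
\label{ssec:covers}
Let $\BBK$ be an algebraic closure of $\BBF_p$. We work in $\BBP^2=\BBP^2(\BBK)$ and call a point or a line \emph{rational} if it is defined over $\BBF_p$. Lines are also regarded as points of the dual plane. For $P\in\BBP^2$, we write $P^*$ for the pencil of lines through $P$, which is a line of the dual plane.

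Let $\CA$ be an arrangement of rational lines. For $H\in\CA$ let $\alpha_H$ be a linear form defining $H$, and let $Q=\prod_{H\in\CA}\alpha_H$. The number of lines of $\CA$ through $P$ is denoted by $m_P$. The point $P$ is \emph{multiple} if $m_P\ge2$, \emph{double} if $m_P=2$, and \emph{triple} if $m_P=3$. Multiple points are rational. Sums and products indexed by $P$ run over multiple points.

We call $\CA$ a \emph{cover} if it is dual to a blocking set, that is, if $m_P\ge1$ for every rational point $P$. A cover is nontrivial if $m_P\le p$ for all $P$. It is minimal if each of its lines has a rational point with $m_P=1$. Bisecants correspond to double points. For a cover we write
\begin{equation}
\label{eq:re}
|\CA|=p+1+r,\qquad r=\frac{p+1}2+e.
\end{equation}
Counting incidences with the rational points of the plane, respectively of a rational line $L\notin\CA$, gives
\begin{equation}
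\label{eq:count}
\sum_P(m_P-1)=rp+p+r,\qquad \sum_{P\in L}(m_P-1)=r.
\end{equation}

\subsection{Free Arrangements and Ziegler's Multiplicity}
\label{ssec:free}
Our general reference is \cite{ot}. We identify a derivation of $\BBK[x_1,x_2,x_3]$ with its column of coefficients. The symbol $\partial_\eta$ stands for the derivative in the direction $\eta$, applied to columns entry by entry, and $\partial_\eta\log f$ means $(\partial_\eta f)/f$. The module $D(\CA)$ consists of the derivations $\theta$ such that $\alpha_H$ divides $\theta(\alpha_H)$ for all $H\in\CA$. The determinant of any three elements of $D(\CA)$ is divisible by $Q$. As the lines are rational, $D(\CA)$ contains
\[
\theta_E=\sum_i x_i\,\partial/\partial x_i\qquad\text{and}\qquad\theta_F=\sum_i x_i^p\,\partial/\partial x_i .
\]

A cover is free with exponents $\{1,r,p\}$, see \cite{yoshinaga}. We need the following explicit form of this fact.

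\begin{lemma}
\label{lem:theta}
Let $\CA$ be a cover. Then $Q=\det(\theta_E,\theta,\theta_F)$ for a homogeneous derivation $\theta$ of degree $r$. A rational line $\ker\alpha$ belongs to $\CA$ if and only if $\alpha$ divides $\theta(\alpha)$.
\end{lemma}

\begin{proof}
The $2\times2$ minors $x_ix_j^p-x_i^px_j$ of $(\theta_E,\theta_F)$ define the reduced set of rational points, and the ideal they generate is saturated by the Hilbert--Burch theorem. So this ideal contains $Q$, which is the first claim. For the second, we may assume that $\alpha=x_3$. Then $Q\equiv-\theta(x_3)(x_1x_2^p-x_1^px_2)$ modulo $x_3$.
\end{proof}

For $H\in\CA$, the restriction $\CA^H$ is the set of multiple points on $H$. Ziegler's multiplicity \cite{ziegler} on $\CA^H$ is $\kappa(P)=m_P-1$. Let $l_P$ be a linear form on $H$ defining $P$. For a multiplicity $\mu$, the module $D(\CA^H,\mu)$ consists of the derivations $\phi$ on $H$ such that $l_P^{\mu(P)}$ divides $\phi(l_P)$ for all $P\in\CA^H$.

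\subsection{Plane Curves}
\label{ssec:curves}
An irreducible plane curve of degree $d$ with $2\le d<p$ has at most $3d(d-2)$ flexes, and at most $d(d-1)$ of its smooth points have their tangent passing through a given point, cf.~\cite[Ch.~1]{hkt}. We also use the following consequence of inclusion and exclusion. Fix $\delta>0$. If subsets of a set of size at most $2p$ have at least $\delta p$ elements each and meet pairwise in $o(p)$ elements, then for large $p$ there are fewer than $3/\delta$ of them.

Our first lemma is a rough statement of Cayley--Bacharach type, cf.~\cite[\S 2]{lp}.

\begin{lemma}
\label{lem:cb}
For $\delta>0$ there are $\delta'>0$ and $d$ such that the following holds for large $p$. Let $Z$ be a set of at most $2p$ points in the plane. Suppose that no form of degree less than $\delta p$ is nonzero at exactly one point of $Z$. Then $Z$ lies on a curve of degree at most $d$, each of whose components contains at least $\delta'p$ points of $Z$.
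\end{lemma}

\begin{proof}
Fix an integer $D\ge16/\delta$ and set $\delta'=\delta/(4D)$. Let $\Gamma$ be the union of the irreducible curves of degree at most $D$ containing at least $\delta'p$ points of $Z$. By B\'ezout's theorem and the remark above, $\deg\Gamma\le3D/\delta'$.

Suppose that $K_0\in Z\setminus\Gamma$. Let $Y$ be a subset of $Z\setminus(\Gamma\cup\{K_0\})$ with $|Y|\ge\delta p/4=D\delta'p$. No curve of degree $D$ contains $Y$. Hence the evaluations at the points of $Y$ span the dual of the space of forms of degree $D$. Complete the evaluation at $K_0$ to a basis by points of $Y$. This gives a form of degree $D$ which vanishes at $\binom{D+2}2-1\ge D^2/2$ points of $Y$ but not at $K_0$.

Remove points in this way until fewer than $\delta p/4$ are left, and cover each remaining point by a line missing $K_0$. Together with $\Gamma$, we obtain a curve of degree at most $\deg\Gamma+4p/D+\delta p/4<\delta p$ containing all of $Z$ except $K_0$. This is a contradiction.
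\end{proof}

The second lemma is a variant of the classical converse of Abel's theorem. Its proof follows the usual method, as in \cite{wood}.

\begin{lemma}
\label{lem:trace}
Let $G\in\BBK[s,a]$ be squarefree of degree $d\ge1$, and let $p$ be large in terms of $d$. There is a nonzero $E\in\BBK[x,y]$, of degree bounded in terms of $d$, such that the following holds whenever $E(x_0,y_0)\ne0$.
\begin{itemize}
\item[(i)] The polynomial $G(s,x_0-sy_0)$ has $d$ distinct roots.
\item[(ii)] Every nonempty set of these roots with sum zero is the set of all roots of $G_1(s,x_0-sy_0)$ for some divisor $G_1$ of $G$, and no linear factor of $G_1$ involves $a$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\BBL$ be an algebraic closure of $\BBK(y)$. The substitution $a=x-sy$ is a linear change of variables over $\BBL$. So the irreducible factors of $G(s,x-sy)$ in $\BBL[s,x]$ correspond to those of $G$. As a polynomial in $s$, it has degree $d$, its leading coefficient lies in $\BBK[y]$, and it is separable since $d<p$. Let $s_1,\dots,s_d$ be its roots over $\BBK(x,y)$. Implicit differentiation gives $\partial_ys_i=-s_i\partial_xs_i$.

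Let $I$ be a nonempty set of indices, put $\tau_j=\sum_{i\in I}s_i^j$ for $1\le j\le d$, and suppose that $\tau_1=0$. From $\partial_y\tau_j=-\frac j{j+1}\partial_x\tau_{j+1}$ we get $\partial_x^{j-1}\tau_j=0$ by induction. Expand the roots as power series in $x-\xi$ for a general $\xi\in\BBL$. Then $\tau_j$ differs from a polynomial of degree at most $j-2$ by a series of order at least $p$. This difference is a root of a monic polynomial over $\BBL[x]$ whose degree in both variables is bounded in terms of $d$. A nonzero series with this property has bounded order, so the difference is zero.

By Newton's identities, $\prod_{i\in I}(s-s_i)$ now lies in $\BBL[s,x]$, and its homogeneous part of top degree is $s^{|I|}$. Being a divisor of $G(s,x-sy)$, it is proportional to $G_1(s,x-sy)$ for a divisor $G_1$ of $G$. The shape of the top part shows that no linear factor of $G_1$ involves $a$.

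Finally, consider the product of all those sums $\sum_{i\in I}s_i$ which are nonzero. By what we have shown, it is a symmetric expression in the roots of each irreducible factor. So it is a nonzero rational function of $x,y$ of bounded degree, whose denominator divides a power of the leading coefficient. Let $E$ be the product of its numerator, the leading coefficient and the discriminant.
\end{proof}

A form $F$ on the dual plane defines a differential operator $F(\partial)$ with constant coefficients.

\begin{lemma}
\label{lem:linear}
Let $M$ be a nonzero ternary form of degree less than $p$, and let $F$ be a nonzero form of degree $j$, where $2\le j<p/2$. If $F(\partial)\log M=0$, then $M$ is a product of linear forms, or a constant.
\end{lemma}

\begin{proof}
Suppose that $M$ has a nonlinear irreducible factor, of multiplicity $\mu$. Choose coordinates $x,y,z$ such that $(0:0:1)$ is a smooth point of this component which is not a flex, with tangent $x=0$. We are free to move $(0:1:0)$ along the tangent, so we may assume that the binary form $F(\xi,0,\zeta)$ is nonzero. As a polynomial in $y$, the form $M$ has a root of multiplicity $\mu$ of the shape
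\[
\eta=z\bigl(b\,(x/z)^{1/2}+\text{higher powers of }(x/z)^{1/2}\bigr),\qquad b\ne0.
\]
The map $f\mapsto\Res_{y=\eta}f\,dy$ on rational functions commutes with $\partial_x$ and $\partial_z$, and it kills derivatives with respect to $y$. It sends $\partial_x\log M$ and $\partial_z\log M$ to $-\mu\partial_x\eta$ and $-\mu\partial_z\eta$. Hence $F(\partial_x,0,\partial_z)\eta=0$.

Factor this operator into linear factors $\beta\partial_x+\gamma\partial_z$. Applied to a homogeneous series with leading term $z^i(x/z)^k$, such a factor produces the leading term $\beta k\,z^{i-1}(x/z)^{k-1}$ if $\beta\ne0$, and $\gamma(i-k)z^{i-1}(x/z)^k$ if $\beta=0$. At each step $2k$ and $2(i-k)$ are odd integers of absolute value less than $2j<p$. So the leading term never vanishes, a contradiction.
\end{proof}

\section{Ziegler Restrictions of Small Covers}
\label{sec:ziegler}

From now on $\CA$ is a nontrivial minimal cover, with $r$ and $e$ as in \eqref{eq:re}. By Theorem \ref{thm:blokhuis}, $e\ge0$. We assume that $p>100$ and $e\le p/100$. Note that in $\BBK$ we have
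\begin{equation}
\label{eq:modp}
|\CA|-1=r\ne0,\qquad 2r=2e+1.
\end{equation}

Let $\theta$ be as in Lemma \ref{lem:theta}. The derivation $\partial_\theta\theta$ sends a linear form $\alpha$ to $\theta(\theta(\alpha))$, so it lies in $D(\CA)$. Therefore
\[
\det(\theta_E,\theta,\partial_\theta\theta)=MQ
\]
for a form $M$ of degree $3r-|\CA|=2e$. This determinant is the inflection divisor of the foliation defined by $\theta$, see \cite{pereira}. Complex arrangements which make up the whole inflection divisor of a foliation are discussed in \cite{mp} and \cite[\S 5]{panov}.

Fix $H\in\CA$. After a change of coordinates in $\SL_3(\BBF_p)$, we have coordinates $(u,t)$ with $u=(u_1,u_2)$ and $H=\ker t$. Put $Q_H=Q/t$. The derivation
\[
\Phi=\theta-\frac{\theta(t)}t\,\theta_E=\phi+t\phi_1+\cdots
\]
kills $t$, so we regard it as a column of length two. Here $\phi$ and $\phi_1$ depend on $u$ only. Write $\wedge$ for the determinant of two such columns, and $u^{[p]}=(u_1^p,u_2^p)$. Replacing $\theta$ by $\Phi$ changes neither of the determinants for $Q$ and $MQ$. Thus
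\begin{equation}
\label{eq:Phi}
Q_H=\Phi\wedge(u^{[p]}-t^{p-1}u),\qquad MQ_H=\Phi\wedge\partial_\Phi\Phi .
\end{equation}
The restriction $Q_0=\phi\wedge u^{[p]}$ of $Q_H$ to $H$ is, up to a scalar, the defining polynomial $\prod_{P\in H}l_P^{m_P-1}$ of $(\CA^H,\kappa)$. Let $D\phi$ be the Jacobian matrix of $\phi$, and set
\[
R=u\wedge\phi,\qquad J=\det D\phi .
\]

\begin{lemma}
\label{lem:restriction}
We have $RJ=r\,M|_H\,Q_0\ne0$. Moreover,
\[
R=R_*\prod_{P\in H}l_P,\qquad J=J_*\prod_{P\in H}l_P^{m_P-2},
\]
where $R_*$ and $J_*$ are forms whose product is a nonzero scalar multiple of $M|_H$.
\end{lemma}

\begin{proof}
By Euler's formula, $D\phi\,u=r\phi$. So \eqref{eq:Phi} gives $r\,M|_H\,Q_0=D\phi\,u\wedge D\phi\,\phi=JR$.

If $R=0$, then $\phi$ is a multiple of $u$. Then $Q_0$ vanishes at all rational points of $H$, contradicting minimality. For $J$, put $u=(1,z)$ and $\phi=(g,h)$ with $g,h\in\BBK[z]$. We choose the coordinates so that the point $z=\infty$ is not multiple. Then
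\begin{equation}
\label{eq:affine}
Q_0=z^pg-h,\qquad R=h-zg,\qquad J=r(gh'-g'h),
\end{equation}
and $\deg Q_0=p+r$, so $g\ne0$. If $J=0$, then $h/g$ has derivative zero and degree less than $p$, so it is constant. Then $Q_0$ has a root of multiplicity at least $p$, contradicting nontriviality.

Let $P\in\CA^H$. The lines $K\ne H$ of $\CA$ through $P$ have equations $l_P+c_Kt$. Since $\Phi\in D(\CA)$ and $\Phi(t)=0$, each of these forms divides $\Phi(l_P)$. Consequently,
\begin{equation}
\label{eq:divides}
l_P^{m_P-1}\mid\phi(l_P),\qquad l_P^{m_P-2}\mid\phi_1(l_P).
\end{equation}
Taking $l_P$ as a coordinate, we see that $l_P$ divides $R$ and that $l_P^{m_P-2}$ divides a row of $D\phi$. The lemma follows.
\end{proof}

\begin{remark}
\label{rem:hr}
Let $\mu$ be a multiplicity on $\CA^H$ with $1\le\mu\le\kappa$. By the lemma and the Saito--Ziegler criterion, the derivations $\bigl(\prod l_P^{\mu(P)-1}\bigr)\theta_E$ and $\phi$ form a basis of $D(\CA^H,\mu)$ once $M|_H$ is inverted. For $e=0$ this is the basis found in \cite[\S 3]{hr}. In the coordinates \eqref{eq:affine}, the divisibility of $RJ$ by $Q_0$ is the lacunary polynomial argument of R\'edei \cite{redei} and Blokhuis \cite{blokhuis}. What matters below is that the quotients on the various lines are the restrictions of one form $M$.
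\end{remark}

\begin{corollary}
\label{cor:numerical}
\begin{itemize}
\item[(i)] For $H\in\CA$ we have $r+1-2e\le|\CA^H|\le r+1$.
\item[(ii)] Every point satisfies $m_P\le r+1$.
\item[(iii)] Every line $L$ of $\BBP^2$ satisfies $\sum_{P\in L}(m_P-2)\le2r$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) holds as $\deg R=r+1$. Part (ii) follows from \eqref{eq:divides}, since $J\ne0$ forces $\phi(l_P)\ne0$. For (iii), use $\deg J=2r-2$ if $L\in\CA$, and \eqref{eq:count} if $L$ is another rational line. Any other line contains at most one multiple point.
\end{proof}

We now pass to the first-order neighbourhood of $H$. Define a rational vector field $v$ of degree $0$ on $H$, and a rational function $f_H$ of degree $1$, by
\[
v=(D\phi)^{-1}\phi_1,\qquad f_H=u\wedge v .
\]
We denote the line $w\wedge u+ct=0$ by $(w:c)$. So $H=(0:1)$, and for $w\ne0$ the line $(w:c)$ meets $H$ at the point $w$. In statements involving $f_H$, we identify a point of $H$ with a vector representing it.

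\begin{proposition}
\label{prop:normal}
\begin{itemize}
\item[(i)] The denominator of $f_H$ divides $M|_H$.
\item[(ii)] Let $P\in\CA^H$ with $M(P)\ne0$, and let $(P:c_K)$ be the other lines of $\CA$ through $P$. Then $\sum_Kc_K=(m_P-1)f_H(P)$.
\item[(iii)] Let $\hat v$ be any rational vector field of degree $0$ on $H$ with $u\wedge\hat v=f_H$. Then
\[
(\partial_t-\partial_{\hat v})\log\bigl(M/Q_H^2\bigr)=\dvg\hat v\quad\text{on }H.
\]
\end{itemize}
\end{proposition}

\begin{proof}
(i). By \eqref{eq:divides}, in suitable coordinates $l_P^{m_P-2}$ divides a row of the augmented matrix $(D\phi\mid\phi_1)$. By Cramer's rule and Lemma \ref{lem:restriction}, $J_*v$ is therefore polynomial.

(ii). Let $\nu=(-v,1)$, so that $\partial_\nu=\partial_t-\partial_v$. By the definition of $v$, we have $\partial_\nu\Phi=0$ on $H$. Then \eqref{eq:Phi} gives $\partial_\nu Q_H=0$ on $H$, that is,
\[
\sum_{K\in\CA\setminus\{H\}}\frac{\alpha_K(\nu)}{\alpha_K}=0\quad\text{on }H.
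\]
Since $v$ is regular at $P$, the residue at $P$ yields $\sum_K(c_K-P\wedge v(P))=0$.

(iii). Differentiate the identity $\partial_\nu\Phi=0$ along $\phi$. This shows that the second derivative of $\Phi$ in the directions $\nu$ and $\phi$ equals $D\phi\,Dv\,\phi$. As $v$ has degree $0$, we have $Dv\,u=0$, and so $u\wedge Dv\,\phi=R\dvg v$. Hence, on $H$,
\[
\partial_\nu(\Phi\wedge\partial_\Phi\Phi)=\phi\wedge D\phi\,Dv\,\phi=r^{-1}JR\dvg v .
\]
By \eqref{eq:Phi}, Lemma \ref{lem:restriction} and $\partial_\nu Q_H=0$, this says that $\partial_\nu\log M=\dvg v$. So the claim holds for $\hat v=v$.

In general $\hat v=v+\lambda u$, where $\lambda$ is homogeneous of degree $-1$. By \eqref{eq:modp}, the degree of $M/Q_H^2$ is $-1$ modulo $p$. So replacing $v$ by $\hat v$ adds $\lambda$ to both sides.
\end{proof}

\begin{defn}
\label{def:gamma}
Write $f_H=f_1/f_0$ in lowest terms. Let $\Gamma_H$ be the curve $cf_0(w)=f_1(w)$ in the dual plane. If $\Gamma_H$ is a line, then $\Gamma_H=C^*$ for a point $C\notin H$, and we call $C$ the \emph{centre} of $H$.
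\end{defn}

The curve $\Gamma_H$ is irreducible of degree at most $2e+1$. For general $u\in H$, it contains exactly one line through $u$ other than $H$, namely the line joining $u$ to $(-\hat v(u),1)$. With this description, the identity in Proposition \ref{prop:normal}(iii) is valid in any coordinates over $\BBK$ in which $H=\ker t$. Two special cases of the proposition are needed later.

\begin{corollary}
\label{cor:gamma}
\begin{itemize}
\item[(i)] If $P=H\cap K$ is a double point with $M(P)\ne0$, then $K\in\Gamma_H$ and $H\in\Gamma_K$.
\item[(ii)] If $H$ has centre $C$, then $\partial_C\log(M/Q_H^2)=0$ on $H$.
\end{itemize}
\end{corollary}

Our next result shows that a curve of degree at least two arises from only a few lines.

\begin{lemma}
\label{lem:conic}
Let $\Gamma$ be an irreducible curve of degree $d\ge2$. Then $\Gamma_H=\Gamma$ for at most $4e+3$ lines $H\in\CA$.
\end{lemma}

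\begin{proof}
If $\Gamma_H=\Gamma$, then $H$ is a point of multiplicity $d-1$ on $\Gamma$. For $d\ge3$ there is at most one such point, by B\'ezout's theorem.

Let $d=2$. Then $\Gamma$ consists of the tangents of a smooth conic $q=0$, and $H$ touches this conic at a point $O$ which determines $H$. Write $M=q^\mu M_1$ with $q\nmid M_1$ and $0\le\mu\le e$. At most $4e$ points $O$ of the conic satisfy $M_1(O)=0$. Suppose that $M_1(O)\ne0$.

Choose coordinates $s,l,t$ with $H=\ker t$ and $q=l^2-st$, so that $O=(1:0:0)$. The second tangent through $(s:l:0)$ passes through $(0:s/(4l):1)$. So we may take $\hat v=-\frac s{4l}\,\partial_l$ in Proposition \ref{prop:normal}(iii), and we get
\[
\Bigl(\partial_t+\frac s{4l}\,\partial_l\Bigr)\log\bigl(M/Q_H^2\bigr)=\frac s{4l^2}\quad\text{on }H.
\]
On $H$, we have $\partial_t\log q=-s/l^2$, while $\partial_t\log Q_H$ has only simple poles. Comparing the double poles at $O$ gives
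\[
-\mu+\tfrac14\bigl(2\mu-2(m_O-1)\bigr)=\tfrac14\quad\text{in }\BBK .
\]
Thus $2(\mu+m_O)\equiv1\pmod p$, and so $m_O\ge(p+1)/2-e$. There are at most three such points, because $4((p+1)/2-e)-6>|\CA|$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:bisecants}}
\label{sec:proofs}

We keep the notation of Section \ref{sec:ziegler}. The symbol $o(\cdot)$ refers to a sequence of nontrivial minimal covers with $p\to\infty$.

\subsection{Lines with Many Triple Points}
\label{ssec:triple}
We start with a statement about a single Ziegler restriction.

\begin{lemma}
\label{lem:triple}
There is an absolute constant $C_0$ with the following property. If $\eta\ge e+1$ and $H\in\CA$ contains at least $r-\eta$ triple points, then $H$ contains a point with $m_P\ge p/2-C_0\eta$.
\end{lemma}

\begin{proof}
We may assume that $\eta/p$ is smaller than a suitable absolute constant. Use the coordinate $z$ of \eqref{eq:affine}, and write $M$ for $M|_H$. Call a polynomial \emph{small} if its degree is $O(\eta)$. Let $T$ be the monic polynomial whose roots are the triple points, and write
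\[
z^p-z=T\Lambda,\qquad R=\rho T,\qquad Q_0=T^2A .
\]
Then $\rho$ and $M$ are small, and $T,\Lambda,A,g$ have degree $p/2+O(\eta)$. The polynomial $A$ is coprime to $T$, and it has at most $\eta+1$ distinct roots, by Corollary \ref{cor:numerical}(i). From $Q_0=(z^p-z)g-R$ we get
\begin{equation}
\label{eq:TA}
TA=\Lambda g-\rho,\qquad\text{and also}\qquad T'\Lambda+T\Lambda'=-1.
\end{equation}

We claim that there are small polynomials $\beta,\gamma,\sigma$ such that
\begin{align}
\rho\Lambda'&=A+\beta\Lambda, & g+(\rho T)'&=\gamma T, \label{eq:first}\\
\rho^2g'&=\rho\gamma g-MA, & M\Lambda-2\rho g&=\sigma T. \label{eq:second}
\end{align}
At a root of $\Lambda$, \eqref{eq:TA} gives $A=-\rho/T=\rho\Lambda'$. Moreover, $T$ divides $Q_0'=(z^p-z)g'-g-R'$. This proves \eqref{eq:first}. Next, by Lemma \ref{lem:restriction}, we have $MQ_0=R(gh'-g'h)$. Inserting
\[
gh'-g'h=g(g+R')-g'R=T(\gamma g-\rho g')
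\]
gives the first equation of \eqref{eq:second}. Inserting $gh'-g'h=g'Q_0-gQ_0'$ instead shows that $M=-2g\rho T'$ at each root of $T$. There $T'\Lambda=-1$, so $M\Lambda=2\rho g$, which gives the second equation. The three quotients are small for reasons of degree.

Differentiate the last equation of \eqref{eq:second} and multiply by $\rho$. Then eliminate $\rho\Lambda'$, $\rho^2g'$ and $\rho T'$ by means of the other three equations. The result is
\[
3MA=-(\rho M'+M\beta)\Lambda+(2\rho\rho'+2\rho\gamma-\sigma)g+(\rho\sigma'+\sigma\gamma-\sigma\rho')T .
\]
Multiplying by $M$ and substituting for $M\Lambda$, we find $3M^2A=b_1g+b_2T$, with $b_1,b_2$ small and not both zero. Multiply this by $\Lambda$ and use \eqref{eq:TA}. It follows that $A$ divides
\[
N:=b_1\rho+b_2(z^p-z)=c_1z^p+c_0,
\]
where $c_0,c_1$ are small and not both zero. Since $\deg A=p/2+O(\eta)$, we have $c_1\ne0$.

The polynomial $\gcd(A,A')$ has degree at least $\deg A-\eta-1$, and it divides the small polynomial $c_1N'-c_1'N=c_1c_0'-c_1'c_0$. So the latter is zero. As $c_0/c_1$ has degree less than $p$, it is constant. Hence $A$ divides $c_1(z-a)^p$ for some $a\in\BBK$. Thus $a$ is a root of $Q_0$ of multiplicity $p/2-O(\eta)$.
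\end{proof}

\subsection{Covers with Few Double Points}
\label{ssec:few}
Let $\CT$ be the arrangement defined by
\[
x_1x_2x_3\prod_{i<j}\bigl(x_i^{(p-1)/2}-x_j^{(p-1)/2}\bigr).
\]
It is dual to the projective triangle. For $\CT$, the derivation of Lemma \ref{lem:theta} can be taken to be $\theta_0=\sum_ix_i^{(p+1)/2}\partial/\partial x_i$, up to sign.

\begin{proof}[Proof of Theorem \ref{thm:bisecants}]
Suppose the theorem is false. Then there is a sequence of nontrivial minimal covers, none equivalent to $\CT$, with $e=o(p)$ and with $o(p^2)$ double points.

By \eqref{eq:count} and Corollary \ref{cor:numerical}(i),
\[
\sum_P(m_P-1)=\tfrac12p^2+o(p^2),\qquad\sum_Pm_P=\sum_{H\in\CA}|\CA^H|=\tfrac34p^2+o(p^2).
\]
Hence $\sum_P(m_P-3)=o(p^2)$. Only double points contribute negatively to this sum, and $m\le4(m-3)$ for $m\ge4$. So $\sum_{m_P\ne3}m_P=o(p^2)$. Therefore all but $o(p)$ lines of $\CA$ contain $r-o(p)$ triple points.

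By Lemma \ref{lem:triple} and Corollary \ref{cor:numerical}(ii), each of these lines contains a point of multiplicity $p/2+o(p)$. Since $|\CA|=3p/2+o(p)$, there are exactly three such points. They are not collinear, by Corollary \ref{cor:numerical}(iii). We take them to be the coordinate points.

For $(i,j,k)$ a cyclic permutation of $(1,2,3)$, define $\psi_i:\BBF_p^\times\to\{\pm1\}$ by $\psi_i(a)=1$ if and only if $\ker(x_j-ax_k)\in\CA$. Each $\psi_i$ has mean $o(1)$. The rational points with nonzero coordinates correspond to the triples $(a_1,a_2,a_3)$ with product $1$. Only $o(p^2)$ of them lie on a line of $\CA$ outside the three pencils, and only $o(p^2)$ are double. Since $\CA$ is a cover, each of the others lies on exactly one or exactly three lines of $\CA$ from the pencils. So $\psi_1(a_1)\psi_2(a_2)\psi_3(a_3)=1$ for all but $o(p^2)$ triples.

We apply the Fourier argument familiar from linearity testing \cite{bchks}. With $\chi$ running over the complex characters of $\BBF_p^\times$, we have
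\[
\sum_\chi\hat\psi_1(\chi)\hat\psi_2(\chi)\hat\psi_3(\chi)=1-o(1).
\]
By Cauchy--Schwarz and Parseval, $|\hat\psi_1(\chi)|=1-o(1)$ for exactly one $\chi$, and the other terms contribute $o(1)$ in total. This $\chi$ is real as $\psi_1$ is real, and it is nontrivial as $\psi_1$ has mean $o(1)$. So $\chi$ is the quadratic character, and $\psi_i=\pm\chi$ outside $o(p)$ elements, with signs of product $1$. Multiplying one coordinate by a nonsquare if necessary, we may assume that all signs are positive. Then
\[
|\CA\cap\CT|=3p/2-o(p).
\]

The form $\det(\theta_E,\theta,\theta_0)$ has degree $p+o(p)$ and vanishes on all lines of $\CA\cap\CT$. So it is zero. Let $H=\ker t$ be any line of $\CT$. The restriction of this determinant to $H$ is $-\theta(t)\,(u\wedge\theta_0)$. The second factor is nonzero, by Lemma \ref{lem:restriction} applied to $\CT$. Hence $t$ divides $\theta(t)$, and $H\in\CA$ by Lemma \ref{lem:theta}. Thus $\CT\subseteq\CA$, and $\CA=\CT$ by minimality, a contradiction.
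\end{proof}

\subsection{Lines with a Common Centre}
\label{ssec:centre}
The following takes the place of Lemma \ref{lem:conic} for curves of degree one.

\begin{proposition}
\label{prop:centre}
Suppose that $e=o(\sqrt p)$, and fix $\delta>0$. For large $p$ and any points $P_0,P_1\in\BBP^2$, fewer than $\delta p$ lines of $\CA$ pass through $P_1$ and have centre $P_0$.
\end{proposition}

\begin{proof}
Let $\CX$ be the set of these lines, and suppose that $|\CX|\ge\delta p$ for arbitrarily large $p$. In this proof, implied constants and the word ``bounded'' may depend on $\delta$. Since a line does not contain its centre, $P_0\ne P_1$. Choose coordinates $x,y,z$ with $P_1=(1:0:0)$ and $P_0=(0:1:0)$, and set
\[
\Theta=\partial_x\partial_y\log\bigl(Q^2/M\bigr).
\]
Linear factors of $Q$ or $M$ which vanish at $P_0$ or at $P_1$ contribute nothing to $\Theta$. For $H\in\CX$, the direction $\partial_x$ is tangent to $H$. So $\Theta$ vanishes on $H$, by Corollary \ref{cor:gamma}(ii).

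Define the order of a rational function at $P_1$ as the multiplicity of its numerator minus that of its denominator. Then $\Theta$ has order at least $\delta p-4e$, and each partial derivative lowers the order by at most one.

\medskip\noindent
\emph{Step 1. The form $M$ has no nonlinear irreducible factor.}
Let $j=\lfloor2\sqrt p\rfloor$. As $\binom{j+2}2>|\CA|$, there is a nonzero form $F$ of degree $j$ on the dual plane which vanishes on $\CA$. Then $F(\partial)$ kills the terms of $\Theta$ coming from $Q$. So
\[
F(\partial)\Theta=-F(\partial)\partial_x\partial_y\log M
\]
is the quotient of a form of degree at most $2e(j+2)=o(p)$ by $M^{j+2}$. Its order at $P_1$ is at least $\delta p-o(p)$, so it is zero. Now apply Lemma \ref{lem:linear}.

\medskip\noindent
\emph{Step 2. A curve of bounded degree.}
Let $Z$ be the set of components of $QM=0$ which contain neither $P_0$ nor $P_1$. Each $K\in Z$ has an equation $\alpha_K=x-s_Ky-a_Kz$ with $s_K\ne0$, and
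\begin{equation}
\label{eq:Theta}
\Theta=\sum_{K\in Z}\frac{\mu_Ks_K}{\alpha_K^2}.
\end{equation}
Here $\mu_K=2$ for $K\in\CA$, and otherwise $-\mu_K$ is the multiplicity of $\alpha_K$ in $M$. Note that no line of $\CA$ is a component of $M=0$, by Lemma \ref{lem:restriction}. In particular, $\Theta$ is regular at $P_1$ and has order at least $\delta p$ there.

Let $F$ be any form of degree $j<\delta p$. Then $j+1\le|\CX|\le r+1<p$. Evaluating $F(\partial)\Theta$ at $(1,0,0)$ and dividing by $(j+1)!$, we get
\[
\sum_{K\in Z}\mu_Ks_KF(\alpha_K)=0 .
\]
All coefficients $\mu_Ks_K$ are nonzero. So by Lemma \ref{lem:cb}, the set $Z$ lies on a reduced curve $\Gamma$ of bounded degree, each component of which contains at least $\delta'p$ points of $Z$. In particular, neither $P_0^*$ nor $P_1^*$ is a component. Let $G(s,a)=0$ be the equation of $\Gamma$ in the affine chart formed by the lines $x-sy-az=0$.

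Some component $\Gamma_1$ of $\Gamma$ is not of the form $P^*$ with $P$ on the line $z=0$. Indeed, otherwise every line of $\CA$ would pass through one of boundedly many points of that line, contrary to Corollary \ref{cor:numerical}(iii).

\medskip\noindent
\emph{Step 3. The lines of $\CA$ on $\Gamma_1$.}
Let $E$ be the polynomial which Lemma \ref{lem:trace} attaches to $G$, regarded as a function on the affine plane $z=1$. There are at least $\delta'p-O(e+1)$ lines $L\in\CA\cap Z\cap\Gamma_1$ on which $E$ does not vanish identically. Fix one of them.

The points $P=L\cap H$, for $H\in\CX$, are distinct affine points, and all but $O(e+1)$ of them satisfy $E(P)M(P)\ne0$. Consider such a point. The lines of $Z$ through $P$ all belong to $\CA$. Since \eqref{eq:Theta} vanishes on $H$, the sum of their coefficients $s_K$ is zero. By Lemma \ref{lem:trace}, these lines are exactly the points of $\Gamma'\cap P^*$ for some union $\Gamma'$ of components of $\Gamma$, and $P^*$ meets $\Gamma$ transversally. As $L$ is one of these lines, $\Gamma_1\subseteq\Gamma'$. A linear factor of $G$ not involving $a$ defines the pencil of a point on $z=0$. So the lemma also shows that $\Gamma_1$ is not a line.

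The remaining lines of $\CA$ through $P$ are $H$ and possibly the line $PP_0$. Accordingly, let $\tilde\Gamma$ be $\Gamma'\cup P_1^*$ or $\Gamma'\cup P_1^*\cup P_0^*$. Then the lines of $\CA$ through $P$ are the points of $\tilde\Gamma\cap P^*$, and their number is $m:=\deg\tilde\Gamma$. There are only boundedly many possibilities for $\tilde\Gamma$. Fix one which occurs for a positive proportion of the points $P$.

In coordinates $(w:c)$ adapted to $L$ as in Section \ref{sec:ziegler}, the curve $\tilde\Gamma$ has an equation
\[
g_1(w)c^{m-1}+g_2(w)c^{m-2}+\dots+g_m(w)=0,\qquad\deg g_i=i,
\]
where $g_1\ne0$ defines its tangent at $L$. By Proposition \ref{prop:normal}(ii),
\[
(m-1)f_L=-g_2/g_1
\]
at all the selected points $P$. Their number is at least a constant times $p$, while the numerators and denominators on both sides have degree $O(e+1)$. So the equation holds identically.

If $L$ is not a flex of $\Gamma_1$, then $g_1$ does not divide $g_2$. Then $f_L$ has a pole at the point $O\in L$ given by $g_1=0$, and $M(O)=0$ by Proposition \ref{prop:normal}(i). By Step 1, $O$ lies on one of at most $2e$ fixed lines. In other words, the tangent $O^*$ of $\Gamma_1$ at $L$ passes through one of at most $2e$ fixed points of the dual plane. By \S\ref{ssec:curves}, there are only $O(e+1)$ such $L$, and only boundedly many flexes. This contradicts the number of lines $L$ at our disposal.
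\end{proof}

\subsection{Counting Double Points}
\label{ssec:double}

\begin{proposition}
\label{prop:double}
If $e=o(\sqrt p)$, then $\CA$ has $o(p^2)$ double points.
\end{proposition}

\begin{proof}
Fix $\delta>0$. Call $H\in\CA$ \emph{rich} if $\Gamma_H$ contains at least $\delta p$ lines of $\CA$. Two distinct curves $\Gamma_H$ meet in at most $(2e+1)^2=o(p)$ points. So, by \S\ref{ssec:curves}, the rich lines give rise to fewer than $3/\delta$ distinct curves. By Lemma \ref{lem:conic}, all but $o(p)$ rich lines have a centre. These centres form a set $S$ of fewer than $3/\delta$ points. By Proposition \ref{prop:centre}, only $o(p)$ lines of $\CA$ pass through a point of $S$ and have their centre in $S$.

At most $2e|\CA|=o(p^2)$ double points lie on the curve $M=0$. Let $H\cap K$ be any other double point. By Corollary \ref{cor:gamma}(i), we have $K\in\Gamma_H$ and $H\in\Gamma_K$. Hence at most $\delta p|\CA|\le2\delta p^2$ of these points lie on a line which is not rich. If both lines are rich and have centres, then $H$ passes through the centre of $K$. So all the remaining double points lie on the $o(p)$ exceptional lines of the previous paragraph.

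Altogether there are at most $2\delta p^2+o(p^2)$ double points, and $\delta$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A nontrivial blocking set contains a minimal one, which is again nontrivial. So if the theorem were false, there would be a sequence of nontrivial minimal covers with $p\to\infty$ and $e=o(\sqrt p)$, none of them equivalent to $\CT$. By Proposition \ref{prop:double}, they have $o(p^2)$ double points. This contradicts Theorem \ref{thm:bisecants}.
\end{proof}

\begin{remark}
We have not computed the constants in Theorems \ref{thm:main} and \ref{thm:bisecants}. The hypothesis $e=o(\sqrt p)$, as opposed to $e=o(p)$, is used in two places: in Step~1 of Proposition \ref{prop:centre}, and in the B\'ezout bound in Proposition \ref{prop:double}. By Theorem \ref{thm:bisecants}, a gap of linear length for arbitrary minimal blocking sets is equivalent to the validity of Proposition \ref{prop:double} for $e=o(p)$.
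\end{remark}

\end{document}
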